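\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\pps}{{p'(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dmu}{\,\mathrm d\mu}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Exact conditions for the Stokes and Poisson problem]{Exact conditions for the Stokes and Poisson problem in variable exponent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
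We determine all measurable exponents with $1<p^-\le p^+<\infty$ for which the Stokes and Poisson problems are well posed. For weak solutions in $C^1$ domains the answer is the Muckenhoupt condition. For strong solutions in $C^{1,1}$ domains it is a strictly weaker condition, which does not imply boundedness of the Hardy--Littlewood maximal operator. We also lower the boundary regularity to a Sobolev multiplier condition. For $p^->n$ we characterize all pairs of a Lipschitz domain and an exponent for which the Stokes system is strongly well posed.
\end{abstract}

\maketitle

\section{Introduction}

The spaces $L^\pp$ and $W^{k,\pp}$ are the energy spaces of variational integrals with non-standard growth and of models for electrorheological fluids; see \cite{DHHR} for their theory and history. Most of this theory was built for log-H\"older continuous exponents, which make the Hardy--Littlewood maximal operator $M$ bounded. Lerner \cite{Ler05} found discontinuous exponents with the same property. Kopaliani \cite{Kop} showed that, for exponents constant outside a ball, boundedness of $M$ is equivalent to a Muckenhoupt condition; see also \cite{Ler10}. On $\R^n$ the boundedness of $M$ in turn characterizes that of the Calder\'on--Zygmund operators \cite{Rut,GOR}. Adamadze, Balci and Diening \cite{ABD} recently used the Muckenhoupt condition in the interior regularity theory of the $p(x)$-Laplacian.

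Diening, Lengeler and R\r{u}\v{z}i\v{c}ka \cite{DLR} proved that the Stokes system is well posed in $W^{2,\pp}\times W^{1,\pp}$ and in $W^{1,\pp}\times L^\pp$ if $\Omega$ is a bounded $C^{1,1}$ domain and $p$ is log-H\"older continuous. Two lines of work go further. First, there are estimates with Muckenhoupt weights, for strong solutions in $C^{1,1}$ domains \cite{Fro} and for weak solutions in $C^1$ or Reifenberg flat domains \cite{BBS,BySo,DK}. By extrapolation \cite{CFMP} such estimates pass to the exponents for which $M$ is bounded. Second, for constant exponents, Breit \cite{Bre} and Breit and Gaudin \cite{BG} obtain strong solutions when the boundary charts are small Sobolev multipliers. This hypothesis goes back to Maz'ya and Shaposhnikova \cite[Chapter 14]{MS}, who also study its necessity for the Laplacian.

Here we give conditions that are necessary as well as sufficient. Let $d=\dist(\cdot,\partial\Omega)$. For $k=0,1$ we write $p\in\A^k(\Omega)$ if
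\[
\|\chi_B\|_\pp\,\|d^k\chi_B\|_\pps\le C\int_B d^k\dx
\quad\text{for all }B=\Omega\cap B(x,r),\ x\in\overline\Omega .
\]
Thus $\A^0$ is the Muckenhoupt condition. We prove the following for the Stokes system.
\begin{enumerate}
\item In a $C^{1,1}$ domain, strong well-posedness is equivalent to $p\in\A^1(\Omega)$.
\item In a $C^1$ domain, weak well-posedness is equivalent to $p\in\A^0(\Omega)$.
\item For strong solutions, $C^{1,1}$ can be replaced by the smallness of a multiplier bound for the curvature. In $C^1$ domains the finiteness of this bound is necessary.
\item If $p^->n$ and $\Omega$ is Lipschitz, strong well-posedness holds if and only if $p\in\A^1(\Omega)$ and $\Omega$ has local defining functions in $W^{2,\pp}$.
\end{enumerate}
The class $\A^1$ is strictly larger than $\A^0$. Hence, even on a ball, there are continuous exponents for which the strong problem is well posed, while the weak problem is not and $M$ is unbounded. Extrapolation from Muckenhoupt weights cannot reach these exponents. The sufficiency in (2), by contrast, is essentially known, and our contribution there is the necessity. For $p^-\le n$ we do not close the gap between smallness and finiteness in (3).

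The weight $d$ reflects the linear vanishing of the Green function at the boundary. The same effect is known for the Hilbert transform of odd functions \cite{And} and for the Dirichlet Laplacian with power weights outside the Muckenhoupt range \cite{Kry,LV}.

Section 2 treats the maximal operator of the measure $d^k\dx$ and separates the two classes of exponents. In Section 3 we state and prove the results on the Stokes system. Sufficiency comes from a sharp function estimate in the half-space. Necessity comes from test solutions whose data nearly vanish at the boundary. Section 4 is devoted to the Poisson problem.

\section{Variable exponent spaces}

Let $n\ge2$. An \emph{exponent} on a bounded domain is a measurable function $p$ whose essential bounds satisfy $1<p^-\le p^+<\infty$. We put $p'=p/(p-1)$ and
\[
\|f\|_\pp=\inf\Big\{\lambda>0:\int|f/\lambda|^{p(x)}\dx\le1\Big\}.
\]
The norm of $W^{k,\pp}$ is written $\|\cdot\|_{k,\pp}$. The space $W^{-1,\pp}$ is the dual of the closure of $C_0^\infty$ in $W^{1,\pps}$, and $\tr W^{k,\pp}$ carries the quotient norm. We use H\"older's inequality, the embeddings $L^{p^+}\subset L^\pp\subset L^{p^-}$, and the formula $\|f\|_\pps\approx\sup\{\int|f|h:0\le h\in L^\infty,\ \|h\|_\pp\le1\}$; see \cite{DHHR}.

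In this section $G$ is either a bounded Lipschitz domain $\Omega$ with $d=\dist(\cdot,\partial\Omega)$, or an axis-parallel cube $Q\subset\R^n_+=\{x_n>0\}$ of side at most $1$ with $d=x_n$. A \emph{ball of $G$} is a set $B=G\cap B(x,r)$ with $x\in\overline G$, and $\lambda B=G\cap B(x,\lambda r)$. For $k\in\{0,1\}$ let $\mathrm d\mu_k=d^k\dx$. We write $d_E=\sup_Ed$, and denote by $u_E$ the Lebesgue mean and by $\av u_E$ the $\mu_k$-mean over $E$. If $r\le\diam G$, then
\[
|B|\approx r^n,\qquad d_B\approx d(x)+r,\qquad \mu_k(B)\approx d_B^k|B| .
\]
In particular $\mu_k$ is doubling. We set $M_kh(x)=\sup_{B\ni x}\av{|h|}_B$ and $M_{k,s}h=(M_k|h|^s)^{1/s}$.

\begin{definition}
An exponent belongs to $\A^k(G)$ if
\[
[p]_k:=\sup_B\frac{\|\chi_B\|_\pp\|d^k\chi_B\|_\pps}{\mu_k(B)}<\infty ,
\]
where $B$ runs through the balls of $G$.
\end{definition}

Clearly $\A^0\subset\A^1$, and $\A^0$ is invariant under $p\mapsto p'$. Boundedness of $M$ implies $p\in\A^0$, so $\A^0$ contains the log-H\"older exponents. For $k=0$ the next theorem is a version of Kopaliani's. Its proof builds on Lerner's observation \cite{Ler10} that the functions $t^{p(x)}$ are $A_\infty$ weights in a suitable range of $t$.

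\begin{theorem}\label{max}
Let $p\in\A^k(G)$. There are $s\in(1,p^-]$ and $C$ such that
\[
\|M_{k,s}h\|_\pp\le C\|h\|_\pp,\qquad \|d^kM_{k,s}h\|_\pps\le C\|d^kh\|_\pps .
\]
They depend only on $n,p^\pm,[p]_k$ and, if $G=\Omega$, on the Lipschitz character and diameter of $\Omega$.
\end{theorem}

\begin{proof}
Write $\mu=\mu_k$ and let $(q,a,b)$ be $(p,1,d^k)$ or $(p',d^k,1)$. By \cite{HK} the metric space $G$ carries finitely many dyadic systems, whose cubes are comparable to balls, such that every ball lies in a cube of comparable size. Fix one system, with maximal operator $M^{\mathcal D}$ relative to $\mu$. We first show that $\|aM^{\mathcal D}h\|_\qq\lesssim\|ah\|_\qq$.

For a cube $P$ put $\bar a=\sup_Pa$, $\bar b=\sup_Pb$, $T=\|a\chi_P\|_\qq^{-1}$ and $S=\|b\chi_P\|_{q'(\cdot)}^{-1}$. Then
\begin{equation}\label{TS}
\int_P(Ta)^q\dx=\int_P(Sb)^{q'}\dx=1,\qquad TS\mu(P)\gtrsim1,\qquad \mu(P)\approx\bar a\bar b|P| .
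\end{equation}
Let $m$ be the essential supremum of $q'$.

\emph{Step 1.} Put $w_t=(tb)^{q'}d^{-k}$ and $\sigma_t=d^{-k}+w_t$. We claim that for some $\beta>1$
\begin{equation}\label{RH}
\av{\sigma_t^\beta}_P^{1/\beta}\lesssim\av{\sigma_t}_P\qquad\text{if }0<t\le\max(S,1/\bar b).
\end{equation}
Let $[w]=\av w_P\exp(-\av{\log w}_P)$. Then $[w+\tilde w]\le[w]+[\tilde w]$ and $[w^{1-\theta}\tilde w^\theta]\le[w]^{1-\theta}[\tilde w]^\theta$. Since $\av{d^{-k}}_P\approx d_P^{-k}$, we have $[d^{-k}]\lesssim1$. Since moreover $w_{1/\bar b}\le d^{-k}$ and $\av{\log(\bar b/b)}_P\le\av{d_P^k/d^k}_P\lesssim1$, we have $[w_{1/\bar b}]\lesssim1$.

For $E\subset P$, H\"older's inequality and \eqref{TS} give
\[
\mu(E)=\int_Eab\dx\lesssim\mu(P)\|Sb\chi_E\|_{q'(\cdot)}\le\mu(P)\Big(\int_Ew_S\dmu\Big)^{1/m}.
\]
As $\int_Pw_S\dmu=1$, the subset of $P$ where $w_S<\eps\av{w_S}_P$ has measure at most $C\eps^{1/m}\mu(P)$. Hence $[w_S]\lesssim1$, and so $[w_t]\lesssim1$ for all $t$ between $1/\bar b$ and $S$. For $t\le1/\bar b$ we have $\sigma_t\approx d^{-k}$ on $P$. Thus $[\sigma_t]\lesssim1$ in the whole range of \eqref{RH}. This range grows when $P$ is replaced by a subcube. Therefore $\sigma_t$ is a dyadic $A_\infty(\mu)$ weight on $P$ with uniform constant, and \eqref{RH} is its reverse H\"older inequality.

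\emph{Step 2.} Let $h\ge0$ and $\|ah\|_\qq\le c_0$. For small $c_0\le1$, H\"older's inequality and \eqref{TS} give $\av h_P\le T$ for every $P$. Suppose that $\lambda:=\av h_P\ge1/\bar a$, and let $\eps=1/(m\beta')$. We claim that
\begin{equation}\label{jensen}
\int_P(\lambda a)^q\dx\lesssim\int_{P\cap\{h>\lambda/2\}}(\lambda/h)^\eps(ah)^q\dx .
\end{equation}
Write $\lambda=\bar a^{\theta-1}T^\theta$ with $0\le\theta\le1$, and put $t=\bar b^{\theta-1}S^\theta$ and $\nu=|P|^{1-\theta}$. By H\"older's inequality and \eqref{TS},
\[
\int_P(\lambda a)^q\dx\le\nu,\qquad\int_P\sigma_t\dmu\le|P|+\nu\lesssim\nu,\qquad\lambda t\mu(P)\gtrsim\nu .
\]
The function $u=(h/\lambda)\chi_{\{h>\lambda/2\}}$ satisfies $\frac12\le\av u_P\le1$. So \eqref{RH} yields
\[
\int_Pu^{\eps q'}(tb)^{q'}\dx\le\int_P(1+u)^{1/\beta'}\sigma_t\dmu\lesssim\nu .
\]
By Young's inequality, for every $\eta>0$,
\[
\nu\lesssim\int_P(u^{1-\eps}\lambda a)(u^\eps tb)\dx\le C_\eta\int_Pu^{(1-\eps)q}(\lambda a)^q\dx+C\eta\nu .
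\]
We absorb the last term and use $u^{-\eps q}\lesssim u^{-\eps}$ where $u>\frac12$. This proves \eqref{jensen}.

\emph{Step 3.} For $j\in\mathbb Z$ let $\mathcal P_j$ consist of the maximal cubes among those with $2^j<\av h_P\le2^{j+1}$ and $\bar a\av h_P\ge1$. Then
\[
(aM^{\mathcal D}h)^q\le1+\sum_j\sum_{P\in\mathcal P_j}(2\av h_Pa)^q\chi_P .
\]
The cubes of each $\mathcal P_j$ are disjoint, so \eqref{jensen} gives
\[
\int_G(aM^{\mathcal D}h)^q\dx\lesssim|G|+\int_{\{h>0\}}(ah)^q\sum_{2^j<2h}(2^j/h)^\eps\dx\lesssim1 .
\]
Thus $M^{\mathcal D}$ is bounded, say with norm $A$.

Finally we argue as in \cite{LO}. The function $H=\sum_{j\ge0}(2A)^{-j}(M^{\mathcal D})^jh$ satisfies $h\le H$, $\|aH\|_\qq\le2\|ah\|_\qq$ and $M^{\mathcal D}H\le2AH$. The reverse H\"older inequality for dyadic $A_1$ weights gives $(M^{\mathcal D}h^s)^{1/s}\lesssim H$ for all $s>1$ close to $1$. Summing over the dyadic systems finishes the proof.
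\end{proof}

We need the improved Poincar\'e inequality (cf.\ \cite{BoSt}) in the following form. There is $\Lambda\ge1$ such that, if $B$ is a ball of $G$ of radius $r\le\diam G$ and $U$ is a Euclidean ball of radius at least $cr$ with $2U\subset B$, then
\begin{equation}\label{poin}
\|d^j(u-u_U)\|_{L^s(B)}\le C(c)\,\|d^j\min(d,r)\nabla u\|_{L^s(\Lambda B)}
\end{equation}
for $j=0,1$ and $1\le s<\infty$. The same holds for $G=\R^n_+$ with $d=x_n$. Away from the boundary this is the usual Poincar\'e inequality. Near the boundary it follows from Hardy's inequality on the vertical lines of a graph cylinder, together with the usual inequality where $d\gtrsim r$. Telescoping the case $j=s=1$ gives
\begin{equation}\label{point}
|u(x)-u_U|\lesssim r\,M_1(\nabla u)(x)\qquad\text{for a.e. }x\in B .
\end{equation}

\begin{corollary}\label{tools}
Let $p\in\A^1(G)$ and $k=1$.
\begin{enumerate}
\item For $u\in W^{1,1}(G)$ and $\eps>0$ we have $\|u\|_\pp\le\eps\|\nabla u\|_\pp+C_\eps\|u\|_1$. The embedding $W^{1,\pp}(G)\subset L^\pp(G)$ is compact.
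\item Let $G=Q$, $h\in L^1(\mu_1)$ and $h^\sharp(x)=\sup_{P\ni x}\inf_c\av{|h-c|}_P$, where $P$ runs through the dyadic subcubes of $Q$. Then $\|h-\av h_Q\|_\pp\le C(n,p^\pm,[p]_1)\|h^\sharp\|_\pp$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from \eqref{point} with small $r$, Theorem \ref{max}, and Rellich's theorem in $L^1$.

For (2) we use a duality inequality of the type in \cite{Ler04}. The iterated Calder\'on--Zygmund stopping time gives dyadic cubes $P$, with disjoint subsets $E_P\subset P$ satisfying $\mu_1(E_P)\ge\mu_1(P)/2$, such that $|h-\av h_Q|\lesssim\sum_P\av{|h-\av h_P|}_P\chi_P$. Hence, for $\phi\ge0$,
\[
\int_Q|h-\av h_Q|\phi\dmu_1\lesssim\int_Qh^\sharp M_1\phi\dmu_1\lesssim\|h^\sharp\|_\pp\|d\,\phi\|_\pps .\qedhere
\]
\end{proof}

\begin{lemma}\label{example}
For every bounded Lipschitz domain $\Omega$ and every $p_0\in(1,\infty)$ there is an exponent $p\in C(\overline\Omega)$ with $p=p_0$ on $\partial\Omega$ and $p\in\A^1(\Omega)\setminus\A^0(\Omega)$.
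\end{lemma}

\begin{proof}
Let $a_0=1/p_0$ and $1/p=a(\log(1/d))$, with the following continuous function $a$. We put $a(\tau)=a_0$ for $\tau\le2^{i_0}$. For $i\ge i_0$ we put $a(\tau)=a_0+\frac1n\log(\tau/2^i)$ on $[2^i,2^i+i]$, and let $a$ return affinely to $a_0$ on $[2^i+i,2^{i+1}]$. Then $a(\tau)\to a_0$ as $\tau\to\infty$, and for large $i_0$
\[
a_0\le a\le a_1<1,\qquad -\frac{a_0}{2n}\le\tau a'(\tau)\le\frac1n .
\]
On a ball $B(x,r)$ with $r\le d(x)/2$ the oscillation of $1/p$ is $O(1/\log(e+1/r))$, so such balls satisfy the $\A^0$ bound. Every other ball lies in a ball of triple radius centred on $\partial\Omega$. It remains to consider balls $B$ centred on $\partial\Omega$ with small radius $r=e^{-L}$.

The layers $E_j=B\cap\{e^{-j-1}r<d\le e^{-j}r\}$, $j\ge0$, satisfy $|E_j|\lesssim e^{-nL-j}$. The reverse bound holds for $j\ge j_0(\Omega)$. On $E_j$ the oscillation of $1/p$ is $O(1/(L+j))$. With $\phi(t)=(nL+t)a(L+t)$ we obtain
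\[
\|\chi_{E_j}\|_\pp\lesssim e^{-\phi(j)},\qquad\|d^k\chi_{E_j}\|_\pps\lesssim r^{n+k}e^{\phi(j)-(k+1)j},
\]
and the reverse bounds for $j\ge j_0$. Since $1\le\frac{nL+t}{L+t}\le n$, we have $a_0/2\le\phi'\le1+a_1<2$. Summing over $j$ gives $\|\chi_B\|_\pp\|d\chi_B\|_\pps\lesssim r^{n+1}$, so $p\in\A^1$.

If $L=2^i$ with $i$ large, then $\phi'\ge1+a_0/2$ on $(0,i)$. Hence
\[
r^{-n}\|\chi_B\|_\pp\|\chi_B\|_\pps\gtrsim e^{\phi(i)-\phi(j_0)-i}\gtrsim e^{a_0i/2},
\]
and $p\notin\A^0$.
\end{proof}

\section{Stokes system}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain and $p$ an exponent on $\Omega$. We consider
\begin{equation}\label{stokes}
\Delta v-\nabla\pi=f,\quad\dv v=g\quad\text{in }\Omega,\qquad v=v_0\quad\text{on }\partial\Omega ,
\end{equation}
for data with $\int_\Omega g=\int_{\partial\Omega}v_0\cdot\nu$. The equations are understood in the sense of distributions, and we use the same symbols for spaces of scalar and vector functions. The conclusions of the two main theorems of \cite{DLR} are the following properties.

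\begin{itemize}
\item[(S)] For all such data $f\in L^\pp$, $g\in W^{1,\pp}$, $v_0\in\tr W^{2,\pp}$ there is a unique solution $(v,\pi)\in W^{2,\pp}\times W^{1,\pp}$ with $\pi_\Omega=0$, and
\[
\|v\|_{2,\pp}+\|\pi\|_{1,\pp}\le C\big(\|f\|_\pp+\|g\|_{1,\pp}+\|v_0\|_{\tr W^{2,\pp}}\big).
\]
\item[(W)] For all such data $f\in W^{-1,\pp}$, $g\in L^\pp$, $v_0\in\tr W^{1,\pp}$ there is a unique solution $(v,\pi)\in W^{1,\pp}\times L^\pp$ with $\pi_\Omega=0$, and
\[
\|v\|_{1,\pp}+\|\pi\|_\pp\le C\big(\|f\|_{-1,\pp}+\|g\|_\pp+\|v_0\|_{\tr W^{1,\pp}}\big).
\]
\end{itemize}

\begin{theorem}\label{strong}
Let $\Omega$ be of class $C^{1,1}$. Then \textup{(S)} holds if and only if $p\in\A^1(\Omega)$. The same is true if $p\in C(\overline\Omega)$ and $\Omega$ is of class $C^{1,\alpha}$ with $\alpha>1-1/\max_{\partial\Omega}p$.
\end{theorem}

\begin{theorem}\label{weak}
Let $\Omega$ be of class $C^1$. Then \textup{(W)} holds if and only if $p\in\A^0(\Omega)$.
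\end{theorem}

By Lemma \ref{example}, every $C^{1,1}$ domain carries a continuous exponent for which (S) holds and (W) fails. Theorem \ref{strong} will follow from a result on rougher boundaries.

\begin{definition}
Let $0<\delta\le\frac12$. A \emph{$\delta$-chart} at $z\in\partial\Omega$ is a Lipschitz function $\rho$ on a Euclidean ball $V$ centred at $z$ such that $\Omega\cap V=\{\rho>0\}$, $\rho\in W^{2,1}_{\rm loc}(\Omega\cap V)$, and $|\nabla\rho-e|\le\delta$ for some unit vector $e$. It has \emph{curvature bound $\kappa$} if for some $C$
\begin{equation}\label{mult}
\|u\nabla^2\rho\|_{L^\pp(\Omega\cap V)}\le\kappa\|\nabla u\|_\pp+C\|u\|_\pp\qquad\text{for all }u\in W^{1,\pp}(\Omega).
\end{equation}
We call $R_0$ a \emph{flatness radius} if, within distance $R_0$ of each boundary point, $\Omega$ is the region above a graph with Lipschitz constant at most $1/16$.
\end{definition}

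\begin{theorem}\label{rough}
\begin{enumerate}
\item Let $\Omega$ have flatness radius $R_0$ and let $p\in\A^1(\Omega)$. There is $\delta_0=\delta_0(n,p^\pm,[p]_1,R_0,\diam\Omega)>0$ such that \textup{(S)} holds if every boundary point has a $\delta_0$-chart with curvature bound $\delta_0$.
\item Let $\Omega$ be of class $C^1$ and let \textup{(S)} hold. Then $p\in\A^1(\Omega)$, and for each $\delta$ every boundary point has a $\delta$-chart of class $C^1$ with a finite curvature bound.
\end{enumerate}
\end{theorem}

For $p^->n$ the two parts meet, and no flatness has to be assumed.

\begin{theorem}\label{pairs}
Let $\Omega$ be a bounded Lipschitz domain and $p^->n$. Then \textup{(S)} holds if and only if $p\in\A^1(\Omega)$ and every boundary point has a chart $\rho\in C^1(V)$ with $\nabla^2\rho\in L^\pp(\Omega\cap V)$.
\end{theorem}

Subtracting an extension of $v_0$, we assume from now on that $v_0=0$. Besides the classical local estimates in the interior and at a flat boundary \cite[Sections IV.4, IV.5]{Gal}, we use two results for constant exponents $1<q<\infty$.

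\begin{itemize}
\item[(F1)] \cite[Theorems 2.4, 2.7]{DK}. There is $\delta_1=\delta_1(n,q,K,R_0,\diam\Omega)>0$ with the following property. Let every boundary point have a $\delta_1$-chart, and let $w$ be a Muckenhoupt weight with $[w]_{A_q}\le K$. For $f=\dv\mathbf F$ with $\mathbf F,g\in L^q_w$ and $g_\Omega=0$, problem \eqref{stokes} has a unique solution in $W^{1,q}_w\times L^q_w$ with $\pi_\Omega=0$, and $\|(\nabla v,\pi)\|_{L^q_w}\le C(q,K,\Omega)\|(\mathbf F,g)\|_{L^q_w}$.
\item[(F2)] \cite[Theorem IV.3.3]{Gal}. Let $D^{-1,q}$ be the dual of $C_0^\infty(\R^n_+)$ normed by $\|\nabla\cdot\|_{q'}$. For $(f,g)\in D^{-1,q}\times L^q$ the Stokes system in $\R^n_+$ has a unique solution $(v,\pi)=\mathcal R(f,g)$ with zero trace and $\nabla v,\pi\in L^q$. It satisfies $\|(\nabla v,\pi)\|_q\le C(n,q)(\|f\|_{D^{-1,q}}+\|g\|_q)$.
\end{itemize}

We start with the half-space, where $d=x_n$ and $\av\cdot$ is the $\mu_1$-mean. For a solution with data $(f,g)$ we abbreviate
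\[
D=(\nabla^2v,\nabla\pi),\qquad F=(f,\nabla g).
\]

\begin{lemma}\label{flat}
Let $1<s<\infty$, let $f\in L^s(\R^n_+)$ and $g\in W^{1,s}(\R^n_+)$ have bounded support, and let $(v,\pi)=\mathcal R(f,g)$. Then
\begin{equation}\label{hardy}
\|(\nabla v,\pi)\|_s+\|x_nD\|_s\lesssim\|x_nF\|_s .
\end{equation}
If $B$ is a ball of $\R^n_+$ of radius $r$, then $\av{|D|}_B\lesssim d_B^{-1}r^{-n/s}\|x_nF\|_s$. If $F=0$ on $B$, the same bound holds for $r\sup_{\frac12B}|\nabla D|$.
\end{lemma}

\begin{proof}
Hardy's inequalities give $\|f\|_{D^{-1,s}}+\|g\|_s\lesssim\|x_nF\|_s$, so (F2) bounds $\nabla v$ and $\pi$. On a Whitney ball $U$ of radius $t$ the interior estimate reads
\[
t\|D\|_{L^s(U)}\lesssim t\|F\|_{L^s(2U)}+\|(\nabla v,\pi)\|_{L^s(2U)} .
\]
Summation gives \eqref{hardy}, and H\"older's inequality gives the bound for $\av{|D|}_B$.

Now let $F=0$ on $B$, so that $g$ is constant there. If the centre of $B$ has height greater than $2r$, we use that $D$ is biharmonic in $B$. This gives $r\sup_{\frac12B}|\nabla D|\lesssim r^{-n/s}\|D\|_{L^s(B)}$, and $x_n\approx d_B$ on $B$. Otherwise $d_B\approx r$, and the local estimates for the homogeneous solution $(v-gx_ne_n,\pi)$ give $r\sup_{\frac12B}|\nabla D|\lesssim r^{-1-n/s}\|(\nabla v,\pi)\|_s$. In both cases \eqref{hardy} concludes the proof.
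\end{proof}

For a cube $Q\subset\R^n_+$ with an exponent $p$, let $Y$ be the Banach space of pairs $(f,g)\in L^\pp(Q)\times W^{1,\pp}(Q)$ such that the zero extension of $g$ lies in $W^{1,1}(\R^n_+)$. We extend all such pairs by zero.

\begin{theorem}\label{half}
Let $p\in\A^1(Q)$. Then $\mathcal R$ maps $Y$ boundedly into $W^{2,\pp}(Q)\times W^{1,\pp}(Q)$, and
\[
\|D\|_{L^\pp(Q)}\le C(n,p^\pm,[p]_1)\,\|F\|_{L^\pp(Q)} .
\]
\end{theorem}

\begin{proof}
Take $s$ from Theorem \ref{max}. Let $P$ be a dyadic subcube of $Q$, and let $B$ be the circumscribed ball of $\R^n_+$, with radius $r$. Put $B_j=2^jB$ and $m=\inf_PM_{1,s}F$. Let $j_1\ge1$ be the first index with $Q\subset B_{j_1}$.

For $1\le j<j_1$ take a cut-off function $\eta_j$ that equals $1$ on $B_j$, vanishes outside $B_{j+1}$, and satisfies $|\nabla\eta_j|\lesssim(2^jr)^{-1}$. Let $c_j$ be the mean of $g$ that appears in \eqref{poin} for the ball $B_{j+1}$. Put $y_j=(\eta_jf,\eta_j(g-c_j))$ and $y_{j_1}=(f,g)$, and let $F_j,D_j$ belong to $y_j$ and $\mathcal Ry_j$. By \eqref{poin},
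\[
\|x_nF_j\|_s\lesssim\|x_nF\|_{L^s(\Lambda B_{j+1})}\lesssim d_{B_j}(2^jr)^{n/s}m .
\]
In the second step we used that $x_n^s\lesssim d_{B_j}^{s-1}x_n$ on $\Lambda B_{j+1}$.

Since $F_{j+1}=F_j$ on $B_j$, Lemma \ref{flat} shows that $D_{j+1}-D_j$ oscillates by at most $C2^{-j}m$ on $B$. It also gives $\av{|D_1|}_B\lesssim m$. Summing, we get $\inf_c\av{|D-c|}_P\lesssim m$, that is, $D^\sharp\lesssim M_{1,s}F$. For $P=Q$ we have $j_1=1$, so $\av{|D|}_Q\lesssim\inf_QM_{1,s}F$. Corollary \ref{tools}(2) and Theorem \ref{max} now give the estimate for $D$. The lower derivatives are controlled by \eqref{hardy}, the zero trace of $v$, and Corollary \ref{tools}(1).
\end{proof}

We carry this over to curved boundaries by a perturbation with multipliers, in the manner of \cite{MS,Bre}.

\begin{lemma}\label{local}
Under the assumptions of Theorem \ref{rough}(1), with $\delta_0$ small, every $z\in\overline\Omega$ has a neighbourhood $N$ with the following property. Let $(v,\pi)\in W_0^{1,p^-}\times L^{p^-}$ vanish outside a compact subset of $N$ and solve \eqref{stokes} with $f\in L^\pp$ and $g\in W^{1,\pp}$. Then $(v,\pi)\in W^{2,\pp}\times W^{1,\pp}$ and
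\[
\|v\|_{2,\pp}+\|\pi\|_{1,\pp}\le C\big(\|f\|_\pp+\|g\|_{1,\pp}\big).
\]
\end{lemma}

\begin{proof}
If $z\in\Omega$, we translate a small cube about $z$ to height $1$ in $\R^n_+$. There both $d$ and $x_n$ are comparable to constants, so Theorem \ref{half} applies.

Let $z=0\in\partial\Omega$ and $e=e_n$. The map $\Phi(x)=(x',\rho(x))$ is bi-Lipschitz on $V$ with constant $2$, and $\rho\approx d$ near $0$. For small $R$ the cube $Q=(-R,R)^{n-1}\times(0,2R)$ lies in $\Phi(\Omega\cap V)$. A hat will denote composition with $\Phi^{-1}$. Then $\hat p\in\A^1(Q)$ with $[\hat p]_1\lesssim[p]_1$. We form $Y$ with this exponent and put $N=\Phi^{-1}(B(0,R/2))$.

Let $J=\det\nabla\Phi^{-1}$, $Z=\widehat{\nabla\Phi}$, $A=JZZ^T-I$ and $\tilde A=JZ^T-I$. The functions $J-1$, $A$ and $\tilde A$ are $O(\delta_0)$, and their gradients are $O(|\widehat{\nabla^2\rho}|)$. Take $\zeta\in C_0^\infty(B(0,R))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,R/2)$, and define
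\[
\mathcal E(u,\varpi)=\big(\dv(\zeta\nabla u\,A-\zeta\varpi\tilde A),\ \zeta\nabla u:\tilde A\big).
\]
The pair $y=(\Delta\hat v-\nabla\hat\pi,\dv\hat v)$ lies in $Y_0:=D^{-1,p^-}\times L^{p^-}(\R^n_+)$, and $(\hat v,\hat\pi)=\mathcal Ry$ by (F2). Changing variables in the weak formulation gives
\begin{equation}\label{pert}
(I+\mathcal E\mathcal R)y=(J\hat f,J\hat g).
\end{equation}
On $Y_0$ the operator $\mathcal E\mathcal R$ has norm $O(\delta_0)$, so $I+\mathcal E\mathcal R$ is injective there.

If $a$ is an entry of $\zeta A$, $\zeta\tilde A$ or $\zeta(J-1)$, then \eqref{mult}, applied to $(\zeta u)\circ\Phi$, gives
\[
\|au\|_{1,\hat p(\cdot)}\le C_1\delta_0\|\nabla u\|_{\hat p(\cdot)}+C\|u\|_{\hat p(\cdot)}\qquad\text{for }u\in W^{1,\hat p(\cdot)}(Q),
\]
with $C_1=C_1(n)$. Hence the right-hand side of \eqref{pert} lies in $Y$. Moreover, for small $\delta_0$, Theorem \ref{half} yields
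\[
\|\mathcal E\mathcal R\tilde y\|_Y\le\tfrac12\|\tilde y\|_Y+C\|\mathcal K\tilde y\|_{\hat p(\cdot)}\qquad\text{for }\tilde y\in Y.
\]
Here $\mathcal K\tilde y$ consists of the velocity gradient and the pressure of $\mathcal R\tilde y$ on $Q$. The operator $\mathcal K$ is compact by Corollary \ref{tools}(1).

Thus the operators $I+\tau\mathcal E\mathcal R$, $0\le\tau\le1$, have closed range and finite-dimensional kernel on $Y$. By continuity of the index they all have index zero. Since $Y\subset Y_0$, the operator $I+\mathcal E\mathcal R$ is injective on $Y$, hence invertible. Injectivity on $Y_0$ now shows that $y\in Y$, with $\|y\|_Y\lesssim\|f\|_\pp+\|g\|_{1,\pp}$. We apply Theorem \ref{half} and transform back, using \eqref{mult} for the term containing $\nabla^2\rho$.
\end{proof}

We turn to necessity. Let $\Omega$ be of class $C^1$ and $z\in\partial\Omega$. Choose coordinates in which $z=0$ and $\Omega$ is locally $\{x_n>\gamma(x')\}$, with $\gamma(0)=0$ and $\nabla\gamma(0)=0$. Put $\Gamma(x',t)=\int\zeta_0(\xi)\gamma(x'-t\xi)\,\mathrm d\xi$, where $\zeta_0$ is a mollifier supported in the unit ball. The \emph{regularized distance} (cf.\ \cite{Lie}) is defined near $0$ by
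\[
x_n=\rho+\Gamma(x',\rho).
\]
It is of class $C^1$, smooth in $\Omega$, comparable to $d$, and satisfies $\nabla\rho(0)=e_n$. So it is a $\delta$-chart on a small ball, for every $\delta$. Since $\nabla^2\Gamma=0$ for affine $\gamma$, implicit differentiation gives
\begin{equation}\label{beta}
|\nabla^2\rho(x)|\lesssim t^{-n-1}\inf_{l\text{ affine}}\int_{|y'-x'|<t}|\gamma-l|\,\mathrm dy',\qquad t=\rho(x).
\end{equation}
Consequently there is a function $\omega(r)\to0$ as $r\to0$, independent of $z$, such that
\begin{equation}\label{omega}
|\nabla\rho-e_n|+d|\nabla^2\rho|\le\omega(r)\ \text{ in }\Omega\cap B(0,2r),\qquad|\gamma(x')|\le\omega(r)r\ \text{ for }|x'|\le2r .
\end{equation}

In Lemmas \ref{interior}--\ref{necess} we assume that $\Omega$ is of class $C^1$, and that either $k=0$ and (W) holds, or $k=1$ and (S) holds. Then (F1) applies for every $q$. By uniqueness, the solutions given by (W) or (S) are those of (F1).

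\begin{lemma}\label{interior}
There is $K\ge4$ such that every Euclidean ball $B$ with $KB\subset\Omega$ satisfies $\|\chi_B\|_\pp\|\chi_B\|_\pps\lesssim|B|$ and $\|\chi_{2B}\|_\qq\lesssim\|\chi_B\|_\qq$ for $q\in\{p,p'\}$.
\end{lemma}

\begin{proof}
Let $B=B(0,r)$ and $K_0B\subset\Omega$. Take $\phi\in C^\infty(\R^n)$ equal to the Newton kernel outside the unit ball, and put $u^j(x)=r^{k+1}(\nabla\partial_j\phi)(x/r)$. The function $g^j=\dv u^j$ is supported in $\overline B$, has mean zero, and satisfies $\|g^j\|_{k,\pp}\lesssim\|\chi_B\|_\pp$. Let $v^j$ solve \eqref{stokes} with data $(0,g^j)$.

Since $\Delta u^j=\nabla g^j$, the difference $v^j-u^j$ is the velocity of a homogeneous Stokes flow, and so it is biharmonic. The energy estimate gives $\|\nabla(v^j-u^j)\|_2\lesssim r^{k+n/2}$. Hence $|\nabla^{k+1}(v^j-u^j)|\lesssim K_0^{-n/2}$ on $2B$. On the other hand $|\nabla^{k+3}\phi|=c|x|^{-n-k-1}$ for $|x|\ge1$, with $c>0$. For large $K_0$ we get $\sum_j|\nabla^{k+1}v^j|\gtrsim1$ on $2B\setminus B$. This proves $\|\chi_{2B}\|_\pp\lesssim\|\chi_B\|_\pp$. By iteration there is $N>0$ such that, if $20K_0B\subset\Omega$,
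\begin{equation}\label{doubl}
\|\chi_B\|_\pp\lesssim(r/t)^N\|\chi_{B(x,t)}\|_\pp\qquad\text{for }x\in4B,\ 0<t\le r .
\end{equation}

Assume $20K_0B\subset\Omega$, and let $h\ge0$ be bounded, nonzero and supported in $B$. Solve \eqref{stokes} with $g=0$, and with $f=he_1$ if $k=1$, or $f=-\partial_2h\,e_1$ if $k=0$. By cutting off a stream function we find a solenoidal $\varphi\in C_0^\infty(3B)$ with $\varphi=x_2^{1-k}e_1$ on $2B$ and $|\Delta\varphi|\lesssim r^{-1-k}$. For every affine map $\ell$ we have $\int h=\int(v-\ell)\cdot\Delta\varphi$. With $H=\nabla^{k+1}v$, Poincar\'e's inequality on the annulus gives
\[
h_B\lesssim\sup_{3B\setminus2B}|H| .
\]
The function $H$ is biharmonic near the closure of $E=\{\frac32r<|x|<4r\}$. Let $x_0$ maximize $\dist(x,\partial E)^N|H(x)|$ over $E$, and let $t=\dist(x_0,\partial E)$. Then $|H(x_0)|\gtrsim(r/t)^Nh_B$, and $|H|\le2^N|H(x_0)|$ on $B(x_0,t/2)$. By the interior gradient estimate, $|H|\ge|H(x_0)|/2$ on $B(x_0,ct)$ for a fixed small $c$. Now \eqref{doubl} gives
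\[
h_B\|\chi_B\|_\pp\lesssim\|H\|_\pp\lesssim\|h\|_\pp .
\]
Taking the supremum over $h$ proves the product bound. Finally, with $K=40K_0$, we have $\|\chi_{2B}\|_\pps\lesssim|B|/\|\chi_B\|_\pp\lesssim\|\chi_B\|_\pps$.
\end{proof}

The next lemma prevents the two norms in $[p]_k$ from concentrating at the boundary.

\begin{lemma}\label{boundary}
There is $L\ge2$ such that every ball $B$ of $\Omega$ with centre on $\partial\Omega$ and small radius $r$ satisfies, with $\vartheta=\omega(r)+d/r$,
\begin{equation}\label{hole}
\|\chi_B\|_\pp\lesssim\|\vartheta\chi_{LB}\|_\pp,\qquad\|d^k\chi_B\|_\pps\lesssim\|\vartheta d^k\chi_{LB}\|_\pps .
\end{equation}
\end{lemma}

\begin{proof}
We use the coordinates and the regularized distance at the centre of $B$. Take $\Psi\in C_0^\infty(B(0,2))$, even in $x_n$, with $\Psi=x_1$ on $B(0,1)$. Below, $\Psi$ and its derivatives are evaluated at $x/r$. On $2B$ we have $|x_n|\lesssim\vartheta r$ by \eqref{omega}, and so $\partial_n\Psi=O(\vartheta)$.

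\emph{The case $k=0$.} Let $v=\rho\,\partial_1\Psi\,e_1$ and $\pi=0$. The field $b=\partial_1\Psi\,e_n-\partial_n\Psi\,e_1$ is solenoidal, so $\Delta v=\dv\mathbf F$ with $\mathbf F=\nabla v-e_1\otimes b$. By \eqref{omega}, $\mathbf F$ and $g=\dv v$ are $O(\vartheta\chi_{2B})$, whereas $|\nabla v|\ge\frac12$ on $B$. Thus (W) gives the first inequality.

For bounded $\mathbf H$, let $(u,\varpi)$ be the solution with data $(\dv\mathbf H,0)$. By (W),
\[
\int\mathbf H:\nabla v=\int(\mathbf F:\nabla u-\varpi g)\lesssim\|\mathbf H\|_\pp\|\vartheta\chi_{2B}\|_\pps .
\]
This gives the second inequality.

\emph{The case $k=1$, first inequality.} Let $v=\frac12\rho^2\nabla\Psi$ and $\pi=r\Psi$. By \eqref{omega}, $v\in W^{2,\infty}(\Omega)$, $\nabla v=O(d)$, and
\[
\partial_i\partial_jv=\delta_{in}\delta_{jn}\nabla\Psi+O(\vartheta).
\]
Hence $\Delta v-\nabla\pi$, $\dv v$ and $\nabla\dv v$ are $O(\vartheta\chi_{2B})$. Since $|\nabla\pi|=1$ on $B$, the claim follows from (S).

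\emph{The case $k=1$, second inequality.} Let $h\ge0$ be bounded and supported in $B$, and let $(v,\pi)$ be the solution with data $(he_1,0)$. Fix a Euclidean ball $U$ of radius comparable to $r$ with $2U\subset B$, and normalize the pressure by $\pi_U=0$. Let $\ell$ be the affine map for which $w=v-\ell$ and $\nabla w$ have mean zero on $U$. Let $L_0$ be a large constant, $L=\Lambda^2L_0$ and $X=\int_{LB}d\,|D|\dx$. By \eqref{poin},
\begin{equation}\label{X}
\int_{L_0B}(|\nabla w|+|\pi|)\dx\le C(L_0)X .
\end{equation}

We first estimate $\ell$. Fix $1<s<n/(n-1)$ and a standard cut-off $\eta\in C_0^\infty(B(0,2r))$ with $\eta=1$ on $B$. The pair $(1-\eta)(v,\pi)$ solves \eqref{stokes} with data
\[
\tilde f=-2\nabla v\nabla\eta-v\Delta\eta+\pi\nabla\eta,\qquad\tilde g=-v\cdot\nabla\eta .
\]
For $\varphi\in C_0^\infty(\Omega)$, Morrey's inequality gives $\sup_{2B}|\varphi|\lesssim r^{1-n/s'}\|\nabla\varphi\|_{s'}$. The zero extension of $v$ vanishes on a fixed portion of $B(0,2r)$, so $\|v\|_{L^s(2B)}\lesssim r^{1-n/s'}\|\nabla v\|_{L^1(2B)}$. These bounds control $\tilde f$ in $W^{-1,s}$ and $\tilde g$ in $L^s$, and (F1) gives
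\[
\|\nabla v\|_{L^s(\Omega\setminus2B)}\lesssim r^{-n/s'}\int_{2B}(|\nabla v|+|\pi|)\dx .
\]
We average $\nabla\ell=\nabla v-\nabla w$ over $L_0B\setminus2B$ and use \eqref{X}. This yields
\[
|\nabla\ell|\le CL_0^{-n/s}|\nabla\ell|+C(L_0)r^{-n}X ,
\]
with $C$ independent of $L_0$. Fixing $L_0$ large, we get $|\nabla\ell|\lesssim r^{-n}X$. Then also $|\ell_U|=|v_U|\lesssim r^{1-n}\|\nabla v\|_{L^1(2B)}\lesssim r^{1-n}X$.

Next take a radial $\psi_0\in C_0^\infty(B(0,2))$ with $\psi_0=1$ on $B(0,1)$ and $\int\psi_0(x',0)\dx'=0$. Put $\psi=\psi_0(\cdot/r)$. On $2B$ we have $\nabla(\rho\psi)=\psi e_n+O(\vartheta)$ and $\partial_n\psi=O(\vartheta/r)$. Testing $\Delta w_1-\partial_1\pi=h$ with $\rho\psi$ gives
\[
\int h\rho\dx=-\int_\Omega\partial_n(w_1\psi)\dx+O\Big(\int_{2B}\vartheta\big(|\nabla w|+|w|/r+|\pi|\big)\dx\Big).
\]
We apply \eqref{poin} with $s=1$ and $j=0,1$, first to $w$ and then to $\nabla w$ and $\pi$. This bounds the error term by $C\int_{LB}\vartheta d\,|D|$.

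Since $w=-\ell$ on $\partial\Omega$, the main term equals $-\int(\ell_1\psi)(x',\gamma(x'))\dx'$. The choice of $\psi_0$ gives $\int(\ell_1\psi)(x',0)\dx'=0$, and the bounds on $\ell$ give $|\nabla(\ell_1\psi)|\lesssim r^{-n}X$. By \eqref{omega} the main term is therefore $O(\omega(r)X)$. Altogether, by (S),
\[
\int h\,d\dx\lesssim\int_{LB}\vartheta d\,|D|\dx\lesssim\|h\|_\pp\|\vartheta d\chi_{LB}\|_\pps .
\]
Taking the supremum over $h$ finishes the proof.
\end{proof}

\begin{lemma}\label{necess}
We have $p\in\A^k(\Omega)$.
\end{lemma}

\begin{proof}
For each ball $B$ of $\Omega$ of radius $r\le\diam\Omega$ choose a Euclidean ball $U_B$ of radius $c_0r$ with $KU_B\subset B$, where $c_0>0$ is fixed. Let $(q,j)$ be $(p,0)$ or $(p',k)$. For $\lambda\ge1$ and $\eps>0$, the set $\lambda B\cap\{d\ge\eps r\}$ can be covered by boundedly many small balls, each joined to $U_B$ by a chain of boundedly many balls to which Lemma \ref{interior} applies. Hence
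\begin{equation}\label{chain}
\|\chi_{\lambda B\cap\{d\ge\eps r\}}\|_\qq\le C(\lambda,\eps)\|\chi_{U_B}\|_\qq .
\end{equation}
Let $\Theta(r)$ be the supremum of $\|(d/r)^j\chi_B\|_\qq/\|\chi_{U_B}\|_\qq$ over the balls of radius $r$ centred on $\partial\Omega$. It is finite for each $r$.

For such a ball, $LB\cap\{d<r/2\}$ is covered by $C(L)$ balls $B'$ of the same kind, and $\|\chi_{U_{B'}}\|_\qq\lesssim\|\chi_{U_B}\|_\qq$ by \eqref{chain}. Splitting the right-hand side of \eqref{hole} at $d=\eps r$, with $\eps<\frac12$, we obtain
\[
\Theta(r)\le C(\omega(r)+\eps)\Theta(r)+C_\eps ,
\]
where $C$ does not depend on $\eps$ or $r$. Thus $\Theta$ is bounded for small $r$.

It follows that $\|d^j\chi_B\|_\qq\lesssim d_B^j\|\chi_{U_B}\|_\qq$ for every small ball $B$ of $\Omega$. Indeed, if its centre $x$ satisfies $d(x)\ge2r$, this is \eqref{chain}. Otherwise $B$ lies in a ball of radius $3r$ centred on $\partial\Omega$, and we use the bound on $\Theta$ and \eqref{chain}. Multiplying the two estimates and applying Lemma \ref{interior} to $U_B$ gives $\|\chi_B\|_\pp\|d^k\chi_B\|_\pps\lesssim d_B^kr^n\approx\mu_k(B)$. For radii bounded below this bound is trivial.
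\end{proof}

The necessity of \eqref{mult} rests on a pointwise estimate that does not involve the equation. It quantifies the device of differentiating the boundary condition, used for the Laplacian in \cite{MS}.

\begin{lemma}\label{curv}
Let $\Omega$ be of class $C^1$ and let $\rho$ be the regularized distance at $z\in\partial\Omega$. There is a ball $V$ about $z$ such that every $v\in W^{2,1}(\Omega)$ with zero trace satisfies
\[
|\nabla v|\,|\nabla^2\rho|\lesssim M_1(\nabla^2v)\qquad\text{a.e. in }\Omega\cap V .
\]
\end{lemma}

\begin{proof}
Fix $x$ and put $t=\rho(x)$ and $m=M_1(\nabla^2v)(x)$. Let $B\ni x$ be the ball of $\Omega$ with centre $(x',\gamma(x'))$ and radius $4t$. Define $\ell$ and $w=v-\ell$ for this ball as in the proof of Lemma \ref{boundary}. The trace inequality and \eqref{poin} give
\[
\int_{|y'-x'|<t}|\ell(y',\gamma(y'))|\,\mathrm dy'\lesssim\int_B\big(|\nabla w|+|w|/t\big)\lesssim\int_{\Lambda^2B}d\,|\nabla^2v|\lesssim t^{n+1}m .
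\]
Now $\ell(y',\gamma(y'))=\ell(y',\gamma(x'))+(\gamma(y')-\gamma(x'))\partial_n\ell$, and the first summand is affine in $y'$. By \eqref{beta} we get $|\partial_n\ell||\nabla^2\rho(x)|\lesssim m$. The same identity gives $|\nabla\ell|\lesssim|\partial_n\ell|+tm$. By \eqref{point}, $|\nabla v(x)|\lesssim|\partial_n\ell|+tm$. Since $t|\nabla^2\rho(x)|\lesssim1$, the claim follows.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{rough}]
(1) Choose $\delta_0$ so small that Lemma \ref{local} applies and (F1) holds with $w=1$ and $q=p^\pm$. Let first $f\in L^\infty$ and $g\in W^{1,\pp}\cap L^\infty$ with $g_\Omega=0$. By (F1) there is a solution in $W_0^{1,p^+}\times L^{p^+}$.

Take a finite smooth partition of unity on $\overline\Omega$ subordinate to the neighbourhoods of Lemma \ref{local}. For each member $\eta$, the pair $(\eta v,\eta\pi)$ has the data
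\[
\eta f+2\nabla v\nabla\eta+v\Delta\eta-\pi\nabla\eta\in L^\pp,\qquad\eta g+v\cdot\nabla\eta\in W^{1,\pp}.
\]
Therefore
\[
\|v\|_{2,\pp}+\|\pi\|_{1,\pp}\lesssim\|f\|_\pp+\|g\|_{1,\pp}+\|v\|_{1,\pp}+\|\pi\|_\pp<\infty .
\]
By Corollary \ref{tools}(1) the last two terms may be replaced by $\|v\|_{1,p^-}+\|\pi\|_{p^-}$, which (F1) bounds by the data. Truncation and subtraction of the mean show that our data are dense, so existence and the estimate extend to all data. Uniqueness follows from (F1) with $q=p^-$.

(2) Lemma \ref{necess} gives $p\in\A^1(\Omega)$. Fix $\eta\in C_0^\infty(\Omega)$ with integral $1$, and take $V$ in Lemma \ref{curv} disjoint from its support. Given $u\in W^{1,\pp}(\Omega)$, solve \eqref{stokes} with $f=0$ and $g=u-\eta\int_\Omega u$. Then $u=\dv v$ in $\Omega\cap V$. By Lemma \ref{curv}, Theorem \ref{max} and (S),
\[
\|u\nabla^2\rho\|_{L^\pp(\Omega\cap V)}\lesssim\|M_1(\nabla^2v)\|_\pp\lesssim\|u\|_{1,\pp}.\qedhere
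\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
By Theorem \ref{rough} it suffices to show that the regularized distance has every curvature bound $\kappa>0$. In a $C^{1,1}$ domain $\nabla^2\rho$ is bounded by \eqref{beta}, and there is nothing to prove.

In a $C^{1,\alpha}$ domain with $\alpha<1$ we have $|\nabla^2\rho|\lesssim d^{-\sigma}$, where $\sigma=1-\alpha<1/p(z)$. On a small graph cylinder $O\subset\Omega$ at $z$ we have $q_1\le p\le q_2$, with constants satisfying $\sigma q_2<1$ and $1-n/q_1>\sigma-n/q_2$. The fractional Hardy inequality \cite[Section 1.4.4]{Gri} gives $\|d^{-\sigma}u\|_{L^{q_2}(O)}\lesssim\|u\|_{W^{\sigma,q_2}(O)}$. The embedding $W^{1,q_1}(O)\subset W^{\sigma,q_2}(O)$ is compact, so Ehrling's lemma yields \eqref{mult} for every $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Necessity is Lemma \ref{necess}. Let $p\in\A^0(\Omega)$. Corollary \ref{tools}(1) for $p'$ gives $\|u\|_\pps\lesssim\|\nabla u\|_\pps$ on $C_0^\infty(\Omega)$. By the Hahn--Banach theorem, $f=\dv\mathbf F$ with $\|\mathbf F\|_\pp\lesssim\|f\|_{-1,\pp}$.

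The rest is the usual extrapolation argument. By density we may assume that $H=|\mathbf F|+|g|$ is bounded and nonzero. Let $h\ge0$ be bounded and nonzero, and take $s$ from Theorem \ref{max}. By the Coifman--Rochberg theorem, $w_1=M(H^s\chi_\Omega)^{1/s}$ and $w_2=M(h^s\chi_\Omega)^{1/s}$ are $A_1$ weights with constants $C(n,s)$. So $w=w_2/w_1$ is an $A_2$ weight with a uniform constant. By (F1) and Theorem \ref{max},
\[
\int_\Omega|(\nabla v,\pi)|h\lesssim\Big(\int_\Omega H^2w\Big)^{1/2}\Big(\int_\Omega\frac{h^2}{w}\Big)^{1/2}\le\int_\Omega w_1w_2\lesssim\|H\|_\pp\|h\|_\pps .
\]
Together with Corollary \ref{tools}(1) this proves the estimate. Uniqueness follows from (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Assume (S). Solve \eqref{stokes} with $f=0$ and a smooth $g$ of mean zero that equals $1$ near $\partial\Omega$. Since $p^->n$, the velocity extends to a field in $C^1(\R^n)$. At $z\in\partial\Omega$ we have $\dv v(z)=1$, so $\nabla v_i(z)\ne0$ for some $i$. Near $z$ the set $\{v_i=0\}$ is a $C^1$ hypersurface containing $\partial\Omega$. By invariance of domain the two coincide near $z$. Thus $\Omega$ is of class $C^1$, and we apply Theorem \ref{rough}(2), taking $u=1$ in \eqref{mult}.

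Conversely, suppose that $p\in\A^1(\Omega)$ and that such charts exist. Then $\Omega$ is of class $C^1$. Dividing $\rho$ by $|\nabla\rho(z)|$ and shrinking $V$, we obtain a $\delta_0$-chart. Moreover $\|u\nabla^2\rho\|_\pp\le\|\nabla^2\rho\|_\pp\|u\|_\infty$, and $W^{1,p^-}(\Omega)$ embeds compactly into $L^\infty(\Omega)$. So \eqref{mult} holds for every $\kappa>0$, and Theorem \ref{rough}(1) applies.
\end{proof}

\section{Poisson problem}

We finally consider
\[
-\Delta u=f\quad\text{in }\Omega,\qquad u=u_0\quad\text{on }\partial\Omega .
\]
Let $(\mathrm S_\Delta)$ and $(\mathrm W_\Delta)$ be the properties obtained from (S) and (W) by deleting $\pi$, $g$ and the compatibility condition.

\begin{theorem}
Property $(\mathrm S_\Delta)$ holds under the assumptions of Theorem \ref{rough}(1), with a possibly smaller $\delta_0$. If $\Omega$ is of class $C^{1,1}$, then $(\mathrm S_\Delta)$ holds if and only if $p\in\A^1(\Omega)$. If $\Omega$ is of class $C^1$, then $(\mathrm W_\Delta)$ holds if and only if $p\in\A^0(\Omega)$.
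\end{theorem}

\begin{proof}
We run the arguments of Section 3 for $\R^n$-valued solutions of $\Delta v=f$, omitting the pressure and the divergence equation. The analogue of (F2) follows by odd reflection. The analogue of (F1) is in \cite{BW} for $w=1$, and in \cite{BDS} for general weights in $C^1$ domains. These are the only cases we used.

Two test solutions have to be changed. In Lemma \ref{interior} we let $v^j$ be the solution with right-hand side $\Delta u^j=\nabla g^j$. Then $v^j-u^j$ is harmonic and satisfies the same bounds.

In the first inequality of Lemma \ref{boundary} for $k=1$ we use $v=r\rho\,\Psi(x/r)e_1$. In a $C^{1,1}$ domain $\nabla^2\rho$ is bounded, and we may assume $\omega(r)\ge r$. Hence
\[
\Delta v_1=r\Psi\Delta\rho+2\nabla\rho\cdot\nabla\Psi+\frac\rho r\Delta\Psi=O(\vartheta\chi_{2B}),
\]
while $\partial_1\partial_nv_1=\partial_n\rho+O(r)\ge\frac12$ on $B$ for small $r$. This gives the required inequality. The remaining steps are unchanged.
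\end{proof}

\end{document}
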